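# Graph completion from effective resistances: a proof in two equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Bennett, Black, Nayyeri and Warton proved that a weighted graph is determined by its weights on some vertex pairs and its effective resistances on all the others. Hence $k$ missing adjacency entries can be recovered with $k$ resistance queries. Their proof uses matrix calculus and the strict concavity of the log-determinant. We prove the theorem by expanding one matrix product and reading off a sum of squares. The proof uses no determinants, derivatives, convexity, eigenvalues or matrix square roots. It also extends to complex admittances with restricted phases. Combined with the ellipsoid method, it gives polynomial-time recovery of rational weights from $k$ queries, which answers a question of those authors.

## 1. The theorem and its history

A *weighted graph* $G$ on $V=\{1,\dots,n\}$ assigns a weight $w_e\ge 0$ to every unordered pair $e$ of distinct vertices. Its edges are the pairs of nonzero weight. For $e=\{u,v\}$ with $u<v$, put $b_e=\mathbf 1_u-\mathbf 1_v$. The Laplacian and the effective resistances are
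$$
L=\sum_e w_e\,b_eb_e^{T},\qquad R_e=b_e^TL^+b_e ,
$$
where $L^+$ is the Moore–Penrose pseudoinverse. As usual, $R_e=\infty$ instead if the ends of $e$ lie in different components. Sums over $e$ or $f$ run over all pairs. Primed symbols refer to a second graph $G'$ on $V$. A *query* returns the exact value of one $R_e$.

The paper [BBNW] contains a range of results on resistance queries. We take as its main theorem the completion theorem of its Section 6.2.2, which its introduction singles out as relying on "a highly nontrivial structural property" of effective resistance.

**Theorem 1** [BBNW]. *Partition the vertex pairs into sets $I$ and $J$, and let $k=|J|$.*

**(a)** *If $w_e=w'_e$ for all $e\in I$ and $R_e=R'_e<\infty$ for all $e\in J$, then $G=G'$.*

**(b)** *Suppose $G$ is connected, its weights on $I$ are known, and its weights on $J$ lie in a known set of size $s$. Then $G$ can be recovered with $k$ queries and $O(s^kn^\omega)$ arithmetic operations, where $\omega$ is the matrix multiplication exponent.*

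### Previous results and proofs

The case $I=\varnothing$ was known earlier; see [HMMT, Theorem 1] and the references there. For connected graphs, the case where all weights on $I$ are zero follows from a theorem of Hentschel, Engelke and Segers on variogram matrices [HES, Proposition 4.6]. The analogous question for the entries of a positive definite matrix and its inverse goes back to Dempster [D] and to Speed and Kiiveri [SK].

I know of two existing routes to part (a). Both first replace the Laplacians of connected graphs by the positive definite matrices $A=L+\frac1n\mathbf 1\mathbf 1^T$ and $B=L'+\frac1n\mathbf 1\mathbf 1^T$.

1. **Convexity.** The proof in [BBNW] adapts an idea of Speyer [S]. It differentiates $\log\det$ and identifies resistances as directional derivatives. It then invokes the strict concavity of $\log\det$ and the injectivity of the gradient of a strictly concave function.

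2. **A trace inequality.** One can shorten that proof using the classical inequality $\operatorname{tr}[(A-B)(B^{-1}-A^{-1})]\ge0$; see [AM] and [BLD]. Its equality case is also needed. Both follow by using positive definite square roots to write the trace as $\|A^{-1/2}(A-B)B^{-1/2}\|_F^2$. I have not seen this applied to Theorem 1 in print, but it is the simplest route I know from standard results.

On the algorithmic side, [BBNW] also give a polynomial-time algorithm with $O(k^2)$ queries. They ask whether polynomial time is possible with a subquadratic number of queries.

### What is new

The main contribution is the proof in Section 2. It uses the same quantity as route 2, whose nonnegativity is not new, but evaluates it in a way that needs no theory of positive definite matrices.

Route 2 substitutes for the difference of the inverses. This leaves two inverse matrices, which must then be factored. We substitute for the difference of the Laplacians instead. This leaves two Laplacians, which are sums of rank-one terms by definition. The squares appear on expanding, and the equality case is read from the same expansion. Regularization and square roots both drop out, and disconnected graphs are covered by the same computation.

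Section 3 gives three consequences, none of which is needed for Theorem 1:

- recovery of rational weights with $k$ queries in polynomial time;
- an extension of (a) to complex weights, where the matrices are not Hermitian and the two routes above do not apply as they stand;
- a short proof of the $(n-1)$-query equality test of [BBNW].

To my knowledge, the first two have not been stated before.

## 2. Proof of Theorem 1

We use only the basic fact underlying the definition of resistance. Since $x^TLx=\sum_e w_e(b_e^Tx)^2$, the kernel of $L$ consists of the vectors that are constant on each component. As $L$ is symmetric, $LL^+=L^+L$ is the orthogonal projection $P$ onto the orthogonal complement of that kernel. In particular, $P$ depends only on the components, and $LP=PL=L$.

**Proof of (a).** The two graphs have the same components. Indeed, an edge of either graph lies in $I$, and is then an edge of the other, or lies in $J$, and then has finite resistance in the other. So they have the same projection $P$.

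Put
$$
\Delta=L'^{+}-L^{+},\qquad \delta_{ef}=b_e^T\Delta\, b_f .
$$
Then $L\Delta L'=LP-PL'=L-L'$. Writing each Laplacian as a sum over pairs, this says
$$
\sum_e (w_e-w'_e)\,b_eb_e^T=\sum_{e,f} w_ew'_f\,\delta_{ef}\;b_eb_f^T. \tag{1}
$$
Take the entrywise inner product of both sides with $\Delta$. This turns $b_eb_f^T$ into $\delta_{ef}$, so
$$
\sum_e (w_e-w'_e)\,\delta_{ee}=\sum_{e,f} w_ew'_f\,\delta_{ef}^{\,2}. \tag{2}
$$

Every term on the left of (2) is zero: on $I$ we have $w_e=w'_e$, and on $J$ we have $\delta_{ee}=R'_e-R_e=0$. The terms on the right are nonnegative, so each of them is zero too. Thus every coefficient $w_ew'_f\delta_{ef}$ on the right of (1) vanishes. Hence $L=L'$, that is, $G=G'$. ∎

**Proof of (b).** As in [BBNW], query the $k$ pairs in $J$ and try all $s^k$ completions, discarding the disconnected ones. For a connected completion, a single inversion gives
$$
L^+=\left(L+\tfrac1n\mathbf 1\mathbf 1^T\right)^{-1}-\tfrac1n\mathbf 1\mathbf 1^T,
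$$
and hence all its resistances, in $O(n^\omega)$ operations. By (a), the only completion that matches the $k$ answers is $G$. ∎

## 3. Consequences

Equations (1) and (2) hold for any two graphs with the same components. As we just saw, the right side of (2) vanishes only if $G=G'$. Therefore
$$
\sum_e (w_e-w'_e)(R'_e-R_e)>0\qquad\text{for all distinct connected } G,G'. \tag{3}
$$

### 3.1 Polynomial time with $k$ queries

**Theorem 2.** *Let $G$ be connected, with rational weights of bit length at most a known bound $\beta$. Given its weights on $I$, one can recover $G$ exactly with $k=|J|$ nonadaptive queries, in deterministic time polynomial in $n$ and $\beta$. In particular, the time is polynomial in $n$ for unweighted graphs.*

We use the following standard form of the ellipsoid method [GLS, Section 6.4].

> Let $Q\subseteq\mathbb R^k$ be a nonempty polyhedron defined by unknown rational linear inequalities, each of bit length at most a known bound $\varphi$. Suppose a routine, given $x\in\mathbb Q^k$, either correctly asserts that $x\in Q$ or returns $c\in\mathbb Q^k$, of polynomially bounded bit length, with $c^Ty>c^Tx$ for all $y\in Q$. Then a point of $Q$ can be found in oracle-polynomial time.

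**Proof.** Query $R_e$ for all $e\in J$. These numbers have polynomial bit length, since they are computable from the weights by Gaussian elimination.

Let $Q$ consist of the single point $w_J=(w_e)_{e\in J}$. It is defined by $2k$ inequalities of bit length $O(k+\beta)$. Given $x\in\mathbb Q^J$, the routine proceeds as follows.

1. If some $x_e<0$, return the unit vector of coordinate $e$. This is valid because $w_e\ge0$.

2. Otherwise let $G'$ have the known weights on $I$ and the weights $x$ on $J$. If $G'$ is disconnected, choose a component $U$. Return the indicator vector $c$ of the pairs in $J$ with exactly one end in $U$. Then $c^Tx=0$. Some edge of $G$ leaves $U$, and it cannot lie in $I$, so $c^Tw_J>0$.

3. If $G'$ is connected, compute $c=(R'_e-R_e)_{e\in J}$. If $x=w_J$, then $c=0$. If $x\neq w_J$, then $c^T(w_J-x)>0$ by (3). So assert $x\in Q$ when $c=0$, and return $c$ otherwise.

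The routine runs in polynomial time and makes no further queries. The ellipsoid method therefore finds $w_J$ in polynomial time. ∎

### 3.2 Complex weights

In an alternating-current network the weights are complex admittances. The same formula for $R_e$ then defines the effective impedance.

**Theorem 3.** *Theorem 1(a) holds for complex weights, provided that for some $\alpha$ all nonzero weights of $G$ and $G'$ have argument in $[\alpha,\alpha+\pi/2)$.*

This covers, for example, networks at a fixed frequency in which every edge is a resistor in parallel with a capacitor.

**Proof.** A sum of nonzero complex numbers with arguments in an interval $[\theta,\theta+\pi)$ cannot vanish unless it is empty. To see this, rotate so that $\theta=0$, then consider the imaginary parts and afterwards the real parts.

Apply this to $x^*Lx=\sum_e w_e|b_e^Tx|^2$. It shows that the kernels of $L$ and $L^*$ both consist of the vectors constant on each component. So $LL^+=L^+L=P$ as before. The two graphs again have the same components, and (1) holds unchanged.

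Multiply (1) entrywise by the complex conjugate $\overline\Delta$ and sum the entries:
$$
\sum_e (w_e-w'_e)\,\overline{\delta_{ee}}=\sum_{e,f} w_ew'_f\,|\delta_{ef}|^2 .
$$
The left side is zero by hypothesis. Any nonzero term on the right has argument in $[2\alpha,2\alpha+\pi)$, so there are no such terms. Now (1) gives $L=L'$. ∎

Some restriction on the phases is necessary. In the triangle with $w_{12}=1$ and $w_{13}=w_{23}=a$,
$$
R_{13}=R_{23}=\frac{a+1}{(a+1)^2-1}.
$$
This equals $-2i/5$ both for $a=-1+2i$ and for $a=-1+i/2$.

### 3.3 Testing equality of nested graphs

Section 3.2 of [BBNW] shows that $n-1$ queries decide whether a hidden connected graph equals a known connected graph, provided the weights of one dominate those of the other. Their queries form a star, and their proof perturbs an electrical flow with a case analysis. Equation (1) gives a shorter proof that works for any tree of queries.

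**Proposition 4.** *Let $G$ and $G'$ be connected, with $w_e\le w'_e$ for all $e$. Let $T$ be any tree on $V$, not necessarily contained in either graph. If $R_f=R'_f$ for all $f\in T$, then $G=G'$.*

**Proof.** Fix $f\in T$ and put $p=L^+b_f$ and $q=L'^+b_f$. Since $Lp=L'q=b_f$, we have $p^TLp=R_f$ and $q^TLp=q^TL'q=R'_f$. Hence
$$
\begin{aligned}
0=R_f-R'_f&=(q-p)^TL(q-p)+q^T(L'-L)q\\
&=\sum_e w_e\,\delta_{ef}^2+\sum_e(w'_e-w_e)(b_e^Tq)^2 .
\end{aligned}
$$
All terms are nonnegative, so $w_e\delta_{ef}=0$ for all $e$ and all $f\in T$. For an arbitrary pair $f$, the vector $b_f$ is a signed sum of the vectors along a path in $T$. By linearity, $w_e\delta_{ef}=0$ for all $e$ and $f$, and (1) gives $L=L'$. ∎
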